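\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\makeatletter
\def\@begintheorem#1#2{\it \trivlist
\item[\hskip \labelsep{\sc #1\ #2.}]}
\makeatother

\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\qed}{\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}
\newcommand{\proof}{\par\medbreak\noindent{\it Proof.} }
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}

\newtheorem{lem}{\sc Lemma}
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{cor}[lem]{\sc Corollary}
\newtheorem{thm}[lem]{\sc Theorem}

\title{A normal form for nondegenerate cocycles and the uniqueness
of fine gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction.}

The gradings of $M_n(\cc)$ whose homogeneous components have
dimension at most one, called fine gradings, are basic to the
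classification of all group gradings of matrix algebras (see Bahturin
and Zaicev \cite{BZ}). Such a grading, with support $G$, identifies
$M_n(\cc)$ with a twisted group algebra $\cc^cG$. A two-cocycle $c$
for which $\cc^cG$ is a full matrix algebra is called nondegenerate,
and a finite group that carries one is said to be of central type.
To classify the fine gradings supported by $G$, up to a relabeling of
the components, is to find the orbits of $\Aut(G)$ on the
nondegenerate classes in $H^2(G,\cc^\times)$. There can be more than
one orbit, even for a $2$-group, as Ginosar and Schnabel \cite{GS}
have shown.

Aljadeff, Haile and Natapov \cite[Theorem 18]{AHN} proved that there
is only one orbit when $G$ belongs to a certain list $\Lambda$ of
nilpotent groups, which we recall in the last section. By \cite{AHN1}
and \cite{N} these are the groups that support a fine grading of a
central division algebra. The theorem implies that for $G$ on the
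list the universal central simple algebra attached to the grading
does not depend on the cocycle. The proof in \cite{AHN}, which is the
only one we know of, quotes the abelian case and then treats three
families of nonabelian $p$-groups separately. For each family it
constructs a standard class, using results on Schur multipliers and,
when $p=2$, explicit division algebras. It then brings an arbitrary
class to standard form by a sequence of changes of generators.

In this paper we give one short argument for all of these groups. It
uses a single feature of the list: each of its members is a
semidirect product $N\rtimes B$ with $N$ cyclic and $B$ abelian. We
prove the theorem for every finite group of this shape. We need no
Schur multipliers, and the abelian case is proved along with the
others.

In section two we observe that $B$ permutes the primitive idempotents
of $\cc^cN$ transitively, by affine maps of $\zz/m$, where $m=|N|$.
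Because these maps commute, they can be written down explicitly. As a
result $\cc^cG$ is the tensor product of an algebra that depends only
on $m$ and $|[G,G]|$ and the twisted group algebra of a smaller
abelian group. In section three the theorem follows by induction.

Several of the ingredients are known. The action on idempotents is
standard Clifford theory; see Ben David, Ginosar and Meir
\cite[Section 2]{BGM} for its use with nondegenerate cocycles. The
function $f$ below is the one-cocycle that appears in the work of
Etingof and Gelaki \cite{EG} and of Ben David and Ginosar \cite{BG}.
Our equation (\ref{linear}) is the cyclic case of the correspondence
between abelian regular affine groups and commutative radical rings;
see Caranti, Dalla Volta and Sala \cite{CDS} and Rump \cite{R}.
Splitting off an orthogonal complement is the classical method for
abelian groups (see Elduque and Kochetov \cite[Chapter 2]{EK}).
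Finally, the relations (\ref{relations}) are a uniform version of
those in \cite{AHN} and \cite{N}, and the two changes of generators
that we make (raising $\pi$ to a power, and multiplying by the
involution of $N$) are among those made in \cite{AHN}. We do not rely
on any result of these papers.

\bigskip

\section{The Normal Form.}

All groups are finite. The algebra $\cc^cG$ has a basis
$\{u_g\}_{g\in G}$ with $u_gu_h=c(g,h)u_{gh}$. The nonzero scalar
multiples of $u_g$ are called the {\it lifts} of $g$. For commuting
elements $g,h$ of $G$ we put
$$\alpha(g,h)=u_gu_hu_g^{-1}u_h^{-1}\in\cc^\times .$$
This does not depend on the choice of lifts. On any abelian subgroup
$\alpha$ is multiplicative in each variable, and $\alpha(g,g)=1$.

For positive integers $d\mid m$ let
$$U(m,d)=\{x\in\zz/dm \ | \ x\equiv 1 \bmod d\}.$$
The map $x\mapsto (x-1)/d$ is a bijection from $U(m,d)$ to $\zz/m$.
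The set $U(m,d)$ is a group under multiplication exactly when all its
elements are units, that is, when every prime divisor of $m$ divides
$d$. We recall a familiar fact about these groups.

\begin{lem}
\label{units.lem} Suppose $U(m,d)$ is a group. If $m$ is odd, it is
cyclic. If $m$ is even, its elements $x\equiv 1 \bmod 2d$ form a
cyclic subgroup of index two.
\end{lem}

\proof The index is clear. By the Chinese remainder theorem, the
group claimed to be cyclic is a product over the primes $p\mid m$ of
groups $\{x\in\zz/p^r \ | \ x\equiv 1 \bmod p^s\}$, where $s\geq 1$,
and $s\geq 2$ if $p=2$. Such a factor has order $p^{r-s}$. It is
generated by $1+p^s$, because
$(1+p^s)^{p^i}\equiv 1+p^{s+i} \bmod p^{s+i+1}$ for all $i\geq 0$.\qed

Now let $G=N\rtimes B$, where $N$ is cyclic of order $m$ and $B$ is
abelian. Let $d$ be the index of $[G,G]$ in $N$, let $U=U(m,d)$ and
let $\zeta=\exp(2\pi i/m)$. None of these depends on a cocycle.

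\begin{prop}
\label{normal.prop} Let $c$ be a nondegenerate cocycle on $G$. Then
$U$ is a group, and there are a subgroup $K$ of $B$ and homogeneous
units $u$ and $w_x$ $(x\in U)$ in $\cc^cG$ such that:

(a) $B\cong U\times K$, and the restriction of $c$ to $K$ is
nondegenerate.

(b) The elements $u$ and $w_x$ commute with $\cc^cK$ and satisfy
\begin{equation}\label{relations}
u^m=1,\qquad w_xw_{x'}=w_{xx'},\qquad
w_xuw_x^{-1}=\zeta^{(x-1)/d}u^x .
\end{equation}

(c) Every element of $G$ has exactly one lift among the products
$u^iw_xu_k$, where $i\in\zz/m$, $x\in U$ and $k\in K$.
\end{prop}

\proof {\bf (I)} We first determine the action of $B$ on $\cc^cN$.
Choose a generator $\pi$ of $N$ and a lift $u$ of $\pi$ with $u^m=1$.
For $b\in B$ the conjugate $u_buu_b^{-1}$ is a scalar multiple of a
power of $u$, and its $m$-th power is $1$. Hence
\begin{equation}\label{conjugation}
u_buu_b^{-1}=\zeta^{f(b)}u^{a(b)}
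\end{equation}
for unique $f(b),a(b)\in\zz/m$. Let $e_j$ $(j\in\zz/m)$ be the
primitive idempotents of $\cc[u]\cong\cc^m$, numbered so that
$ue_j=\zeta^je_j$. By (\ref{conjugation}),
$$u_b^{-1}e_ju_b=e_{f(b)+a(b)j}.$$
Thus $B$ acts on $\zz/m$ by $b\cdot j=f(b)+a(b)j$. The sum of the
$e_j$ over an orbit is a nonzero central idempotent of the simple
algebra $\cc^cG$, so it equals $1$. The action is therefore
transitive.

Choose $b_1\in B$ with $b_1\cdot 0=1$. Because $B$ is abelian,
$b\cdot(b_1\cdot 0)=b_1\cdot(b\cdot 0)$ for every $b$. This says that
$f(b)+a(b)=1+a(b_1)f(b)$, that is,
$$a(b)=1+\delta f(b),\qquad\hbox{where } \delta=a(b_1)-1 .$$
The group $[G,G]$ is generated by the elements $\pi^{a(b)-1}$, and
hence by $\pi^\delta$. So $\delta=ld$ for some unit $l$ of $\zz/m$.
Replacing $\pi$ and $u$ by $\pi^l$ and $u^l$ multiplies $f$ by $l$
and does not change $a$. We may therefore assume that
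\begin{equation}\label{linear}
a(b)=1+df(b)\qquad\hbox{for all } b\in B.
\end{equation}

\medskip {\bf (II)} Next we split off the stabilizer
$K=\{b\in B \ | \ f(b)=0\}$ of $0$. By (\ref{conjugation}) and
(\ref{linear}), $u$ commutes with $\cc^cK$. Put $e=e_0$. The algebra
$e(\cc^cG)e$ is spanned by the elements
$$eu^iu_be=eu_be=u_be_{f(b)}e\qquad(i\in\zz/m,\ b\in B).$$
These vanish for $b\notin K$ and equal $u_be$ for $b\in K$. The
elements $u_ke$ $(k\in K)$ are linearly independent, since they are
supported on distinct cosets of $N$. Hence $y\mapsto ye$ is an
isomorphism from $\cc^cK$ to $e(\cc^cG)e$, which is a full matrix
algebra. So $c$ is nondegenerate on $K$.

In particular $u_k$ is not central in $\cc^cK$ when $k\neq 1$. The
homomorphism $B\rightarrow\Hom(K,\cc^\times)$ given by
$b\mapsto\alpha(b,-)$ is therefore injective on $K$, and so bijective
on $K$. If $H$ is its kernel, then $B=H\times K$, and the lifts of
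elements of $H$ commute with $\cc^cK$.

As a complement to the stabilizer, $H$ is mapped bijectively onto
$\zz/m$ by $f(h)=h\cdot 0$. So
$$x(h)=1+df(h)\in\zz/dm$$
defines a bijection from $H$ to $U$. By (\ref{linear}),
$$f(hh')=h\cdot f(h')=f(h)+f(h')+df(h)f(h'),$$
which says that $x(hh')=x(h)x(h')$. Thus $U$ is a group isomorphic to
$H$, and (a) is proved. Moreover (\ref{conjugation}) now reads
\begin{equation}\label{cyclotomic}
u_huu_h^{-1}=\zeta^{(x(h)-1)/d}u^{x(h)}\qquad(h\in H).
\end{equation}

\medskip {\bf (III)} It remains to make the lifts commute with one
another. We claim that there is a homomorphism $\nu$ from $H$ to a
subgroup of $N$ central in $G$ such that $\alpha$ is trivial on the
abelian group $\tilde H=\{\nu(h)h \ | \ h\in H\}$.

If $m$ is odd, $H$ is cyclic by Lemma~\ref{units.lem}, and we take
$\nu=1$. Let $m$ be even. By the lemma, the elements $h$ with $f(h)$
even form a cyclic subgroup $\langle s\rangle$ of index two in $H$.
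Choose $t\in H$ outside it, so that $H=\langle s,t\rangle$. Since
$\alpha(t,s)^2=\alpha(t^2,s)=1$, we can write
$\alpha(t,h)=(-1)^{\epsilon(h)}$ for a homomorphism
$\epsilon:H\rightarrow\zz/2$. The involution $z=\pi^{m/2}$ is central
in $G$. As $f(t)$ and $a(t)$ are odd, the $(m/2)$-th power of
(\ref{conjugation}) gives $\alpha(t,z)=-1$. Put
$\nu(h)=z^{\epsilon(h)}$. Then $\tilde H$ is generated by $t$ and
$z^{\epsilon(s)}s$, and
$$\alpha(t,z^{\epsilon(s)}s)=(-1)^{\epsilon(s)}(-1)^{\epsilon(s)}=1 .$$
This proves the claim.

So the lifts of the elements of $\tilde H\cong H$ commute. Write
$\tilde H$ as a direct product of cyclic groups, and give each
generator a lift of the same order as that generator. This yields
lifts $w_{x(h)}$ of $\nu(h)h$ with $w_xw_{x'}=w_{xx'}$. Up to a
scalar, $w_{x(h)}$ is a power of $u$ times $u_h$. Hence it commutes
with $\cc^cK$ and conjugates $u$ as in (\ref{cyclotomic}), which
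proves (b). Part (c) holds because $G=N\rtimes(H\times K)$ and
$\nu(H)\subseteq N$.\qed

\bigskip

\section{The action of the automorphism group.}

An automorphism $\varphi$ of $G$ acts on cocycles by
$\varphi(c)(g,h)=c(\varphi^{-1}(g),\varphi^{-1}(h))$. By an {\it
equivalence} of twisted group algebras we mean a $\cc$--algebra
isomorphism that maps each homogeneous component onto a homogeneous
component. An equivalence $\theta:\cc^cG\rightarrow\cc^{c'}G$ has the
form $\theta(u_g)=\lambda_gu'_{\varphi(g)}$, where
$\lambda_g\in\cc^\times$ and $\varphi$ is a permutation of $G$.
Applying $\theta$ to $u_gu_h$ shows that $\varphi\in\Aut(G)$ and
$$c(g,h)\lambda_{gh}=\lambda_g\lambda_h\,c'(\varphi(g),\varphi(h)).$$
So $\varphi(c)$ is cohomologous to $c'$.

\begin{thm}
\label{transitive.thm} Let $G=N\rtimes B$ be a finite group with $N$
cyclic and $B$ abelian, and let $c,c'\in Z^2(G,\cc^\times)$ be
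nondegenerate. Then $\cc^cG$ and $\cc^{c'}G$ are equivalent. In
particular $\varphi(c)$ is cohomologous to $c'$ for some
$\varphi\in\Aut(G)$.
\end{thm}

\proof We use induction on $|G|$, the case $G=1$ being trivial. We
may assume $N\neq 1$: otherwise $G$ is abelian, and we can take for
$N$ a nontrivial cyclic direct factor.

Proposition~\ref{normal.prop} gives $K,u,w_x$ for $c$ and
$K',u',w'_x$ for $c'$, with the same $m$, $d$ and $U$. Since
$U\times K\cong B\cong U\times K'$, the structure theorem for finite
abelian groups gives $K\cong K'$. These groups are abelian and smaller
than $G$, and the cocycles are nondegenerate on them. By induction
there is an equivalence $\theta_0:\cc^cK\rightarrow\cc^{c'}K'$. Define
$$\theta(u^iw_xy)=(u')^iw'_x\,\theta_0(y)\qquad
(i\in\zz/m,\ x\in U,\ y\in\cc^cK).$$
By part (c) of the proposition, this is a linear bijection from
$\cc^cG$ to $\cc^{c'}G$ that permutes the homogeneous components. It
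is multiplicative because, by part (b), the rule
$$(u^iw_xy)(u^jw_{x'}y')=\zeta^{j(x-1)/d}\,u^{i+jx}w_{xx'}\,yy'$$
and its counterpart in $\cc^{c'}G$ have the same coefficients.\qed

We now recall the list. An abelian group is of symmetric type if it
has the form $L\times L$. A group belongs to $\Lambda$ if it is
nilpotent and, for each prime $p$, its Sylow $p$-subgroup is a product
$G_1\times G_2$, with $G_2$ abelian of symmetric type, of one of three
kinds:

\begin{enumerate}
\item $G_1=1$.
\item $G_1=\langle\pi\rangle\rtimes\langle\sigma\rangle
=C_{p^n}\rtimes C_{p^n}$ with $\sigma\pi\sigma^{-1}=\pi^{p^s+1}$,
where $1\leq s<n$ and $p^s\neq 2$, and $G_2$ has exponent at most
$p^s$.
\item $p=2$,
$G_1=\langle\pi\rangle\rtimes(\langle\sigma\rangle\times
\langle\tau\rangle)=C_{2^{n+1}}\rtimes(C_{2^n}\times C_2)$ with
$\sigma\pi\sigma^{-1}=\pi^3$ and $\tau\pi\tau^{-1}=\pi^{-1}$, and
$G_2$ has exponent at most $2$.
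\end{enumerate}

The next two statements are Theorem 18 and Corollary 19 of
\cite{AHN}.

\begin{cor}
\label{list.cor} For every $G$ in $\Lambda$, the group $\Aut(G)$ is
transitive on the nondegenerate classes in $H^2(G,\cc^\times)$.
\end{cor}

\proof Each Sylow subgroup is $N_p\rtimes B_p$ with $B_p$ abelian,
where $N_p=1$ for the first kind and $N_p=\langle\pi\rangle$ for the
other two. So $G=(\prod_pN_p)\rtimes(\prod_pB_p)$, and $\prod_pN_p$ is
cyclic because its factors have coprime orders. Now apply
Theorem~\ref{transitive.thm}.\qed

The universal graded algebra $U_{G,c}$ of \cite{AHN} is the free
algebra on variables $x_{ig}$ $(i\geq 1,\ g\in G)$ modulo the graded
identities of $\cc^cG$, taken over the smallest field of definition
of these identities. Its ring of central quotients is denoted by
$Q(U_{G,c})$.

\begin{cor}
\label{universal.cor} Let $G$, $c$ and $c'$ be as in
Theorem~\ref{transitive.thm}; for instance $G$ may be any group in
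$\Lambda$. Then $U_{G,c}\cong U_{G,c'}$ and
$Q(U_{G,c})\cong Q(U_{G,c'})$.
\end{cor}

\proof Let $\varphi$ be the automorphism of $G$ induced by an
equivalence. The renaming $x_{ig}\mapsto x_{i\varphi(g)}$ carries the
graded identities of $\cc^cG$ onto those of $\cc^{c'}G$. It does not
change coefficients, so the two fields of definition agree and the
renaming induces both isomorphisms.\qed

Although we did not need it, every normal form (\ref{relations})
actually occurs. Suppose $U=U(m,d)$ is a group, and define operators
on a vector space with basis $\{v_y\}_{y\in U}$ by
$$uv_y=\zeta^{(y-1)/d}v_y,\qquad w_xv_y=v_{x^{-1}y}.$$
They satisfy (\ref{relations}). The powers of $u$ span the diagonal
matrices and the $w_x$ permute the basis simply transitively, so the
products $u^iw_x$ form a basis of $M_m(\cc)$. This is a fine grading
by $C_m\rtimes U$, where $x\in U$ acts as the $x$-th power map. For
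$(m,d)=(p^n,p^s)$ we obtain the group $G_1$ of the second kind, with
$\sigma=1+p^s$. For $(m,d)=(2^{n+1},2)$ we obtain the group $G_1$ of
the third kind, with $\sigma=3$ and $\tau=-1$. For $d=m$ we obtain
$C_m\times C_m$. Taking tensor products, we see that
$(C_m\rtimes U)\times L\times L$ is of central type for every abelian
group $L$. Theorem~\ref{transitive.thm} applies to all of these
groups, with no restriction on the exponent of $L$.

\end{document}
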